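\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Scars with long periods]
{Scarred Eigenfunctions for Quantum Cat Maps with Long Periods}
\author{Claude}
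\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question of how long the period of a quantum cat map
has to be in order to force its eigenfunctions to equidistribute. The
scars of Faure, Nonnenmacher and De Bi\`evre occur at periods of order
$\log N$, where $N$ is the inverse of Planck's constant. We show that,
for every hyperbolic map, scars of the maximal weight $1/2$ still occur
at periods as long as $\exp((\log N)^{2/5-o(1)})$. The main step is the
construction of products of distinct cyclotomic polynomials that have
almost the largest order allowed by their degree, and whose reciprocals
have unusually small coefficients.
\end{abstract}
\maketitle

\section*{Introduction}
The quantized hyperbolic automorphisms of the torus are chaotic systems
for which quantum unique ergodicity is known to fail. The failure has
been observed at special values of Planck's constant, where the quantum
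evolution returns to itself after a time comparable to the Ehrenfest
time. In this paper we show that such a quick return is not needed: the
same localization takes place when the period is exponential in a power
of the Ehrenfest time.

\subsection*{Quantum limits}
Throughout, $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL(2,\Z)$ is a fixed matrix with $|\Tr A|>2$, satisfying the
quantization condition $ab\equiv cd\equiv0\pmod 2$. It acts on
$\bbT^2=\R^2/\Z^2$. For each integer $N\geq1$, the model of Hannay and
Berry \cite{HB} attaches to $A$ a unitary operator $U_N$ on
$\calH_N=L^2(\Z/N\Z)$, and to each $f\in C^\infty(\bbT^2)$ an operator
$\Op_N(f)$. A probability measure $\mu$ is a \emph{quantum limit} if
there are integers $N_i\to\infty$ and normalized eigenfunctions $\psi_i$
of $U_{N_i}$ with
\[\langle\Op_{N_i}(f)\psi_i,\psi_i\rangle\longrightarrow
\int_{\bbT^2}f\,d\mu,\qquad\forall f\in C^\infty(\bbT^2).\]
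Quantum limits are invariant under $A$. Most elements of any eigenbasis
converge to Lebesgue measure $dx$ \cite{BD}, and one would like to know
for which $N$ there can be exceptions.

\subsection*{The role of the period}
The known answers are in terms of the period $\ord(A,N)$, the order of
$A$ modulo $N$. Up to a factor of at most two, this is also the least
$t\geq 1$ for which $U_N^t$ is a scalar.

When the period is long there are no exceptions. Kurlberg and Rudnick
\cite{KR2} proved that all eigenfunctions equidistribute when
$\ord(A,N)$ is somewhat larger than $\sqrt N$ and $N$ satisfies a mild
genericity condition, and that this covers almost all $N$. For prime
$N$, Bourgain \cite{Bo} reduced the requirement to
$\ord(A,N)>N^\epsilon$.

The period is always $\gg\log N$, and along a sparse sequence it is
$O(\log N)$ (see \cite{BDB}). On this sequence Faure, Nonnenmacher and
De Bi\`evre \cite{FND} constructed scars, that is, eigenfunctions having
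half of their mass on a periodic orbit. Faure and Nonnenmacher \cite{FN}
showed that one half is the most possible. To our knowledge, all
counterexamples on the $2$-torus in the literature have
$\ord(A,N)\asymp\log N$. We refer to the introduction of \cite{KORS}
for a recent account of the two regimes. This leaves the problem of what
happens between them, and in particular of whether a period exceeding
every power of $\log N$ already rules out scars.

\subsection*{Results}
We show that it does not, and that scars persist far beyond this range.

\begin{thm}\label{tSCAR}
Let $\nu$ be any $A$-invariant probability measure on $\bbT^2$. There
are integers $N_i\to\infty$ with
\begin{equation}\label{eLONG}
\ord(A,N_i)\geq\exp\bigg(\frac{(\log N_i)^{2/5}}{(\log\log N_i)^2}\bigg),
\end{equation}
and normalized eigenfunctions $\psi_i$ of $U_{N_i}$, such that for all
$f\in C^\infty(\bbT^2)$
\[\langle\Op_{N_i}(f)\psi_i,\psi_i\rangle\longrightarrow
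\frac12\int_{\bbT^2}f\,d\nu+\frac12\int_{\bbT^2}f\,dx.\]
\end{thm}

\begin{rem}
Theorem \ref{tSCAR} is a lower bound for the size of the period that
forces equidistribution. We do not determine the exact threshold, and we
do not prove that the exponent $2/5$ is optimal. Every smaller positive
exponent occurs as well (remark \ref{rTHETA}). Our integers $N_i$ have
many divisors, and the theorem says nothing about prime $N$.
\end{rem}

The sequence used in \cite{FND} has about $\log x$ terms up to $x$. Our
construction shows that the set of exceptional $N$ is much larger.

\begin{thm}\label{tCOUNT}
There is $f\in C^\infty(\bbT^2)$ with the following property. For all
large $x$, there are at least $\exp((\log x)^{2/5}/(\log\log x)^2)$
integers $N\leq x$ for which $U_N$ has a normalized eigenfunction $\psi$
with
\[\langle\Op_N(f)\psi,\psi\rangle-\int_{\bbT^2}f\,dx\geq\frac14.\]
\end{thm}

Both results are deduced from a statement about polynomials. Let
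$\Phi_a$ be the $a$'th cyclotomic polynomial. For a finite nonempty set
$\calA$ of positive integers put $F=\prod_{a\in\calA}\Phi_a$, and define
\[D(\calA)=\deg F,\qquad P(\calA)=\lcm(\calA),\qquad
H(\calA)=\sum_{F(\zeta)=0}\frac1{|F'(\zeta)|}.\]
The Taylor coefficients of $1/F$ have period $P$ and are bounded by $H$.
By evaluating $F$ at a power of an eigenvalue of $A$, we will obtain an
integer $N$ that carries scars, whose period is divisible by $P$, and
for which $\log N$ is roughly $D\log H$. The task is thus to make $P$
large while keeping both $D$ and $H$ small.

To illustrate the difficulty, take $\calA$ to be the primes up to $X$.
This is the classical way to get a large order from a small degree, as
$\log P\asymp X$ and $D\leq X^2$. However, the partial fraction
expansion of $1/F$ gives $2H\geq|F(-1/2)|^{-1}\gg(3/2)^{\pi(X)}$, so
that $\log H$ is nearly as large as $\log P$. We show that, at almost no
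cost in the degree, $\log H$ can be brought down to the square root of
this size.

\begin{thm}\label{tCYC}
There is an absolute constant $C$ such that, for every large integer
$X$, there are at least $e^{X/C}$ sets $\calA\subseteq\{2,\ldots,X^2\}$
that contain all integers in $[2,X/\log X]$ and satisfy
\[\log P(\calA)\geq\frac XC,\qquad D(\calA)\leq CX^2\log X,\qquad
\log H(\calA)\leq C\sqrt X(\log X)^3.\]
\end{thm}

For these sets $D\log H\leq X^{5/2+o(1)}$, which is where the exponent
$2/5$ comes from.

\begin{rem}
To prove theorem \ref{tCYC}, we first allow fractional exponents and
then round them at random. Positive definite kernels and random rounding
have been used in this way for the Erd\H{o}s--Szekeres problem, on upper
bounds for $\prod|1-z^{a_i}|$, by Odlyzko \cite{Od}, Kolountzakis
\cite{Ko}, and Bourgain and Chang \cite{BC}. Here we need a lower bound,
and no root may be repeated. The point is to find a kernel for which the
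resulting multiplicity of every $\Phi_a$ lies between $0$ and $1$ and
decays quickly with $a$.
\end{rem}

\begin{rem}
In higher dimensions, Kelmer \cite[section 5]{Ke} obtained scars from
invariant isotropic lattices: the elementary operators along such a
lattice commute, and their common fixed space contains eigenfunctions
(this point of view is credited there to Nonnenmacher). A hyperbolic map
of the $2$-torus has no such lattice. We use an approximate form of the
same mechanism (proposition \ref{pISO}), applied to one half of an orbit
of frequencies.
\end{rem}

\subsection*{Outline}
Section \ref{sQUANT} recalls the model, and shows that an almost
isotropic family of frequencies has an almost fixed vector. Section
\ref{sCYC}, which is independent of the rest, proves theorem \ref{tCYC}.
In section \ref{sMOD} we attach an integer $N$ to a product of
cyclotomic polynomials, and study the powers of $A$ modulo $2N$. In
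section \ref{sSCAR} we construct the eigenfunctions and prove theorems
\ref{tSCAR} and \ref{tCOUNT}. Implied constants may depend on $A$,
except in section \ref{sCYC} where they are absolute.

\section{Quantized Cat Maps}\label{sQUANT}
In this section we fix notation, following \cite{KR1}, and collect what
we need on the quantum side. We write $e(t)=e^{2\pi it}$. Frequencies
$n=(n_1,n_2)\in\Z^2$ are row vectors, with standard basis $e_1,e_2$, and
points of the torus are column vectors.

\subsection{Quantization}
The elementary operators on $\calH_N$ are the unitary operators
\[T_N(n)\psi(y)=e\Big(\frac{n_1n_2}{2N}\Big)e\Big(\frac{n_2y}N\Big)
\psi(y+n_1).\]
They depend only on $n$ modulo $2N$, and $\Tr\,T_N(n)=0$ unless
$n\equiv0\pmod N$. With $\omega(m,n)=m_1n_2-m_2n_1$ we have
\begin{equation}\label{eMULT}
T_N(m)T_N(n)=e\Big(\frac{\omega(m,n)}{2N}\Big)T_N(m+n).
\end{equation}
For $f(x)=\sum_n\hat f(n)e(n\cdot x)$ smooth, set
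$\Op_N(f)=\sum_n\hat f(n)T_N(n)$. This operator is self-adjoint when $f$
is real. The propagator $U_N$ is determined, up to a phase, by
\begin{equation}\label{eEGOROV}
U_N^{-1}T_N(n)U_N=T_N(nA),
\end{equation}
or equivalently by $U_N^{-1}\Op_N(f)U_N=\Op_N(f\circ A)$.

\begin{lem}\label{lBASIC}
Let $f\in C^\infty(\bbT^2)$ and let $v\in\calH_N$ be a unit vector.
\begin{enumerate}
\item If $f=g^2$ with $g$ real and smooth, then
$\langle\Op_N(f)v,v\rangle\geq-O_g(1/N)$.
\item With the same implied constant for all translates of $f$,
\[|\langle\Op_N(f)v,v\rangle-f(0)|\ll_f
\frac1N+\sum_{i=1}^2\norm{T_N(e_i)v-v}.\]
\item If $x_0\in\frac1N\Z^2$, there is a unitary operator $W$,
independent of $f$, with $W^{-1}\Op_N(f)W=\Op_N(f(\cdot+x_0))$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{eMULT}) and the decay of the Fourier coefficients,
$\norm{\Op_N(g^2)-\Op_N(g)^2}\ll_g1/N$, which gives the first part. Also
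by (\ref{eMULT}),
$T_N(n)=e(-n_1n_2/2N)T_N(e_1)^{n_1}T_N(e_2)^{n_2}$, so that
\[\norm{T_N(n)v-v}\leq\frac{\pi|n_1n_2|}N+
\sum_{i=1}^2|n_i|\norm{T_N(e_i)v-v}.\]
Summing against $|\hat f(n)|$ gives the second part. For the third, pick
$w\in\Z^2$ with $\omega(n,w)=Nn\cdot x_0$ for all $n$, and take
$W=T_N(w)$.
\end{proof}

\subsection{Quantum limits}\label{sLIM}
Any sequence of normalized eigenfunctions with $N\to\infty$ has a
subsequence converging to an $A$-invariant probability measure (see
\cite[section 2]{FN}). For a set $\calN$ of positive integers, let
$\calQ(\calN)$ be the set of quantum limits obtained with all
$N_i\in\calN$. By a diagonal argument, $\calQ(\calN)$ is weak-$*$
closed.

For a periodic orbit $\tau$, let $\delta_\tau$ be the uniform
probability measure on $\tau$. We will use the following two results.

\begin{prop}[Faure and Nonnenmacher {\cite[theorem 1.1]{FN}}]\label{pFN}
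The mass of the Lebesgue component of a quantum limit is at least the
mass of its pure point component.
\end{prop}

\begin{prop}[Sigmund \cite{Si}]\label{pSIG}
The measures $\delta_\tau$ are weak-$*$ dense in the set of
$A$-invariant probability measures.
\end{prop}

\begin{cor}\label{cHALF}
If $\mu$ is a quantum limit and $\mu(\tau)\geq1/2$ for a periodic orbit
$\tau$, then $\mu=\frac12\delta_\tau+\frac12dx$.
\end{cor}
\begin{proof}
By invariance $\mu\geq\frac12\delta_\tau$, and by proposition \ref{pFN}
$\mu\geq\frac12dx$. These two measures are mutually singular and their
masses add up to one.
\end{proof}

\subsection{Almost isotropic families}
Call a finite list $v_1,\ldots,v_r\in\Z^2$ \emph{$\eta$-isotropic modulo
$2N$} if all the numbers $\omega(v_i,v_j)/2N$, and all the coordinates
of the vectors $v_i/2N$, are within $\eta$ of an integer. The
corresponding operators then almost commute in pairs. Our lists will be
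far longer than $1/\eta$, so we need a conclusion that does not depend
on $r$. We get it by expanding the trace of a high power of the averaged
operator. Such expansions are used in \cite{KR2,Bo} for upper bounds.
Here there is no cancellation, and they give a lower bound.

\begin{prop}\label{pISO}
Let $0<\eta\leq1/12$, and let $v_1,\ldots,v_r$ be $\eta$-isotropic
modulo $2N$. Then there is a unit vector $\varphi\in\calH_N$ with
\[\frac1r\sum_{i=1}^r\norm{T_N(v_i)\varphi-\varphi}^2\ll
\sqrt\eta\,\log(2N).\]
\end{prop}
\begin{proof}
Consider the self-adjoint operator
\[S=\frac1{4r}\sum_{i=1}^r\big(2I+T_N(v_i)+T_N(-v_i)\big),\qquad
0\leq S\leq I.\]
It is the expectation of $T_N(w)$, where the random vector $w$ is $0$
with probability $1/2$, and otherwise is chosen uniformly from the list
$\pm v_1,\ldots,\pm v_r$. Put $\ell=\lfloor(12\eta)^{-1/2}\rfloor\geq1$,
let $w_1,\ldots,w_{2\ell}$ be independent copies of $w$, and let $s$ be
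their sum. By (\ref{eMULT}),
\[\Tr(S^{2\ell})=\mathbb E\Big[e\Big(\sum_{a<b}
\frac{\omega(w_a,w_b)}{2N}\Big)\Tr\,T_N(s)\Big].\]
The sum in the exponential is within $2\ell^2\eta\leq1/6$ of an integer,
so the exponential has real part at least $1/2$. The trace vanishes
unless $s\equiv0\pmod N$. In that case the coordinates of $s/2N$ lie in
$\frac12\Z$, and they are also within $2\ell\eta\leq1/6$ of an integer.
Hence $s\equiv0\pmod{2N}$ and $\Tr\,T_N(s)=N$.

Let $p$ be the distribution of $w_1+\cdots+w_\ell$ modulo $N$. Since $w$
is symmetric, the probability that $s\equiv0\pmod N$ is $\sum_np(n)^2$,
which is at least $N^{-2}$ by the Cauchy--Schwarz inequality. Therefore
\[N\norm S^{2\ell}\geq\Tr(S^{2\ell})\geq\frac N{2N^2},\qquad
\text{so that}\qquad\norm S\geq1-\frac{\log(2N^2)}{2\ell}.\]
Take $\varphi$ to be a unit eigenvector for the top eigenvalue of $S$.
The average in the statement equals
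$4(1-\langle S\varphi,\varphi\rangle)=4(1-\norm S)$, and the bound
follows.
\end{proof}

\section{Products of Cyclotomic Polynomials}\label{sCYC}
In this section we prove theorem \ref{tCYC}. Let $X$ be a large integer,
and for $|z|<1$ write $L_a(z)=\log|\Phi_a(z)|$. We first find weights
$0<p_a<1$ for which $\sum_ap_aL_a$ is almost nonnegative throughout the
disc. We then put each $a$ in $\calA$ with probability $p_a$.

Let $\sigma(a)$ denote the number of squarefree divisors of $a$. Since
\begin{equation}\label{eDIV}
\sum_{a|d}L_a(z)=\log|1-z^d|,
\end{equation}
M\"obius inversion gives
\begin{equation}\label{eLA}
|L_a(z)|\leq\sigma(a)\log\frac1{1-|z|}.
\end{equation}
We use the standard estimates $\sigma(a)\ll_\epsilon a^\epsilon$,
$\sum_{a\leq Y}\sigma(a)\ll Y\log Y$ and
$\sum_{a\leq Y}\sigma(a)^2\ll Y(\log Y)^3$.

\subsection{Fractional exponents}
For $a\geq1$ define
\[p_a=1-\Big(\frac{\pi X/a}{\sinh(\pi X/a)}\Big)^2.\]
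These numbers lie in $(0,1)$, decrease with $a$, and satisfy
\begin{equation}\label{eDECAY}
p_a\ll\min(1,X^2/a^2).
\end{equation}

\begin{prop}\label{pMEAN}
For all $|z|<1$,
\[\sum_{a=1}^\infty p_aL_a(z)\geq2\log(1-|z|).\]
\end{prop}
\begin{proof}
For $d\geq1$ put
\begin{equation}\label{eKERNEL}
w(d)=2\,\mathrm{Re}\frac1{(1+id/X)^2}
=2\int_0^\infty te^{-t}\cos(dt/X)\,dt,
\end{equation}
so that $|w(d)|\leq2X^2/d^2$. Applying the identity
$\sum_{k\in\Z}(k+u)^{-2}=\pi^2/\sin^2(\pi u)$ at $u=-iX/a$ gives
\[1+\sum_{k=1}^\infty w(ak)=\sum_{k\in\Z}\frac1{(1+iak/X)^2}
=\Big(\frac{\pi X/a}{\sinh(\pi X/a)}\Big)^2,\]
that is, $p_a=-\sum_{k\geq1}w(ak)$. Hence by (\ref{eDIV}),
\[\sum_{a=1}^\infty p_aL_a(z)=-\sum_{d=1}^\infty w(d)\log|1-z^d|
=\sum_{k=1}^\infty\frac1k\sum_{d=1}^\infty w(d)\,\mathrm{Re}(z^{kd}).\]
All the sums converge absolutely, by (\ref{eLA}) and the bound on $w$.

For $|u|<1$ we have
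$\mathrm{Re}\frac u{1-u}\geq-\frac{|u|}{1+|u|}\geq-|u|$. Thus, for
$|\xi|<1$ and real $\theta$,
\[\sum_{d=1}^\infty2\cos(d\theta)\,\mathrm{Re}(\xi^d)
=\mathrm{Re}\frac{\xi e^{i\theta}}{1-\xi e^{i\theta}}
+\mathrm{Re}\frac{\xi e^{-i\theta}}{1-\xi e^{-i\theta}}\geq-2|\xi|.\]
Take $\xi=z^k$ and $\theta=t/X$, and integrate against the probability
measure $te^{-t}dt$. By (\ref{eKERNEL}) we get
$\sum_dw(d)\,\mathrm{Re}(z^{kd})\geq-2|z|^k$. Dividing by $k$ and
summing concludes the proof.
\end{proof}

\subsection{Rounding the exponents}
Let $\xi_a$, $1\leq a\leq X^2$, be independent random variables, equal
to $1$ with probability $p_a$ and to $0$ otherwise. Put
\[\calA=\{2\leq a\leq X^2:\xi_a=1\},\qquad F=\prod_{a\in\calA}\Phi_a.\]

\begin{lem}\label{lROUND}
There is an absolute constant $C_1$ such that, with probability $1-o(1)$
as $X\to\infty$, we have $\log H(\calA)\leq C_1\sqrt X(\log X)^3$.
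\end{lem}
\begin{proof}
Let $\Omega$ be the set of roots of unity of order at most $X^2$. It has
at most $X^4$ elements, and any two of them are at least $X^{-4}$ apart.
Put $\rho=1-X^{-8}$, and fix $z=\rho\zeta$ with $\zeta\in\Omega$. By
(\ref{eLA}), $|L_a(z)|\leq8\sigma(a)\log X$. Together with
(\ref{eDECAY}) and partial summation, this gives
\[\sum_{a>X^2}p_a|L_a(z)|\ll(\log X)^2,\qquad
V:=\sum_{a\leq X^2}p_aL_a(z)^2\ll X(\log X)^5.\]
By the first estimate and proposition \ref{pMEAN}, the random variable
$Y=\sum_{a\leq X^2}\xi_aL_a(z)$ has $\mathbb EY\geq-O((\log X)^2)$. Its
variance is at most $V$, and its summands are bounded by $X^{1/4}$ when
$X$ is large. Bernstein's inequality gives
\[\mathbb P(Y\leq\mathbb EY-t)\leq
\exp\Big(-\frac{t^2}{2V+X^{1/4}t}\Big),\]
which is at most $X^{-5}$ when $t$ is a large constant multiple of
$\sqrt X(\log X)^3$. Moreover $\log|F(z)|\geq Y-\log2$, because
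$L_1(z)\leq\log2$. Hence, outside an event of probability at most $1/X$,
\begin{equation}\label{eINSIDE}
\log|F(\rho\zeta)|\geq-O(\sqrt X(\log X)^3),\qquad
\forall\zeta\in\Omega.
\end{equation}

Now let $\zeta$ be a root of $F$. Every other root $\zeta'$ satisfies
\[|\rho\zeta-\zeta'|\leq|\zeta-\zeta'|+X^{-8}
\leq(1+X^{-4})|\zeta-\zeta'|.\]
There are at most $X^4$ roots and they are simple, so
\[|F(\rho\zeta)|=(1-\rho)\prod_{\zeta'\neq\zeta}|\rho\zeta-\zeta'|
\leq3|F'(\zeta)|.\]
Combine this with (\ref{eINSIDE}), and sum $1/|F'(\zeta)|$ over the
roots.
\end{proof}

\subsection{Proof of theorem \ref{tCYC}}
We check that the random set $\calA$ has all the required properties
with probability at least $1/2$. The bound on $H$ is lemma \ref{lROUND}.

The probability that $\xi_a=0$ for some $a\leq X/\log X$ is at most
\[X\Big(\frac{\pi\log X}{\sinh(\pi\log X)}\Big)^2=o(1).\]
By (\ref{eDECAY}), the expectation of $D(\calA)$ is at most
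$\sum_{a\leq X^2}ap_a\ll X^2\log X$. By Markov's inequality, the bound
on $D$ fails with probability at most $1/10$ if $C$ is large.

For $a\leq X$ we have $1-p_a\leq(\pi/\sinh\pi)^2<1/10$. Let
$\vartheta(X)$ be the sum of $\log\ell$ over the primes $\ell\leq X$.
The primes missing from $\calA$ contribute at most $\vartheta(X)/10$ to
this sum on average, so they contribute more than $\vartheta(X)/2$ with
probability at most $1/5$. Outside this event
$\log P(\calA)\geq\vartheta(X)/2\gg X$, by Chebyshev's estimate.

The total probability of failure is thus at most $3/10+o(1)$. Finally,
$1/2<p_a<0.93$ for $X<a\leq2X$, so any given set occurs with probability
at most $0.93^X$. There are therefore at least $\frac12\cdot0.93^{-X}$
sets with the required properties. \qed

\section{Moduli with Long Periods}\label{sMOD}
We now turn a product of cyclotomic polynomials into a value of Planck's
constant. Let $\lambda$ be the eigenvalue of $A$ with $|\lambda|>1$. In
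this section $\calA$ is any finite set of positive integers with
$2\in\calA$ and $1\notin\calA$, and $F,D,P,H$ are as in the
introduction. The polynomial $F$ is then palindromic, of odd degree
$D=2m+1$. Expanding $1/F$ in partial fractions and using $F(0)=1$ shows
that $H\geq1$.

\subsection{Construction of the modulus}\label{sCONS}
Let $\kappa$ be a positive even integer, and put $B=A^\kappa$ and
$\Lambda=\lambda^\kappa$. We assume that
\begin{equation}\label{eKAPPA}
\Lambda\geq C_0H,
\end{equation}
where $C_0\geq3$ is a sufficiently large constant depending only on $A$.
Define
\[M=\Lambda^{-D}F(\Lambda^2),\qquad N=M/2.\]

\begin{lem}\label{lMOD}
The number $N$ is a positive integer, $\log(2N)\asymp\kappa D$, and
\begin{equation}\label{eSCALAR}
F(B^2)=MB^D.
\end{equation}
If $B\equiv I\pmod{2q}$ and $\calA\supseteq\{2,\ldots,2q\}$, then $q$
divides $N$.
\end{lem}
\begin{proof}
The Laurent polynomial $u^{-D}F(u^2)$ has integer coefficients and is
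invariant under $u\mapsto u^{-1}$. It is therefore an integer polynomial
in $u+u^{-1}$. Since $B+B^{-1}=(\Lambda+\Lambda^{-1})I$ and
$\Lambda+\Lambda^{-1}=\Tr B$, it follows that $M$ is an integer and that
(\ref{eSCALAR}) holds. The polynomial $F$ is positive on $(1,\infty)$,
so $M=\prod_\zeta|\Lambda-\zeta\Lambda^{-1}|$. This lies between
$(\Lambda-1)^D$ and $(\Lambda+1)^D$.

If $B\equiv I\pmod{2q}$, then (\ref{eSCALAR}) gives
$M\equiv F(1)\pmod{2q}$. Recall that $\Phi_a(1)=\ell$ when $a$ is a
power of the prime $\ell$. Hence $2q$ divides $F(1)$ if $\calA$ contains
$2,\ldots,2q$. Both conditions hold for $q=1$, because the quantization
condition implies $A^2\equiv I\pmod2$. In particular $M$ is even.
\end{proof}

\subsection{Fractional parts of the powers}
For $t\geq0$, division by the monic polynomial $F$ gives
\[\frac{y^t}{F(y)}=Q_t(y)+R_t(y),\qquad Q_t\in\Z[y],\qquad
R_t(y)=\sum_{F(\zeta)=0}\frac{\zeta^t}{F'(\zeta)(y-\zeta)}.\]
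Since $\Lambda^2\geq2$, we have for all $t$
\begin{equation}\label{eREM}
|R_t(\Lambda^2)|\leq2H\Lambda^{-2},\qquad|R_t(\Lambda^{-2})|\leq2H.
\end{equation}

\begin{prop}\label{pFRAC}
Let $j\in\Z$ and $s=\dist(j,2\kappa\Z)$. Then every entry of $A^j/2N$ is
within $O(H|\lambda|^{s-\kappa})$ of an integer.
\end{prop}
\begin{proof}
Write $j=2\kappa t+h$ with $|h|=s$. Adding a multiple of
$2\kappa\,\ord(A,2N)$ to $j$, we may assume that $t\geq0$. By
(\ref{eSCALAR}),
\[\frac{A^j}M=A^jB^{2m+1}F(B^2)^{-1}
=A^{\kappa+h}(B^2)^{t+m}F(B^2)^{-1}.\]
The matrix $A^{\kappa+h}Q_{t+m}(B^2)$ is integral, so
\begin{equation}\label{eFRAC}
\frac{A^j}{2N}\equiv A^{\kappa+h}R_{t+m}(B^2)\pmod{\Mat(2,\Z)}.
\end{equation}
The matrix on the right is diagonal in a fixed eigenbasis of $A$, with
eigenvalues
\[\lambda^{\kappa+h}R_{t+m}(\Lambda^2)\qquad\text{and}\qquad
\lambda^{-\kappa-h}R_{t+m}(\Lambda^{-2}).\]
By (\ref{eREM}), their absolute values are at most
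$2H|\lambda|^{h-\kappa}$ and $2H|\lambda|^{-h-\kappa}$ respectively. Its
entries are therefore $O(H|\lambda|^{s-\kappa})$.
\end{proof}

\subsection{The period}
Proposition \ref{pFRAC} says that $A^j/2N$ comes close to an integer
matrix once in every $2\kappa$ steps. The true period is nevertheless
much longer.

\begin{prop}\label{pPERIOD}
The period $\ord(A,N)$ is a multiple of $P$ and a divisor of $2\kappa
P$. Furthermore, for fixed $\kappa$, different sets $\calA$ satisfying
(\ref{eKAPPA}) give different integers $N$.
\end{prop}
\begin{proof}
Since $F$ divides $y^P-1$, (\ref{eSCALAR}) shows that
$B^{2P}\equiv I\pmod M$. Hence the period divides $2\kappa P$.

For $t\geq0$ put $E_t=BR_{t+m}(B^2)$. By (\ref{eFRAC}) with $h=0$, we
have $E_t\equiv B^{2t}/2N$ modulo integer matrices. The entries of $E_t$
are $O(H/\Lambda)$, so they are less than $1/4$ in absolute value if
$C_0$ is large. The eigenvalue of $E_t$ on the expanding direction of
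$A$ is
\begin{equation}\label{eSEQ}
\sum_{F(\zeta)=0}c_\zeta\zeta^t,\qquad
c_\zeta=\frac{\Lambda\zeta^m}{F'(\zeta)(\Lambda^2-\zeta)}\neq0.
\end{equation}

Suppose that $A^u\equiv I\pmod N$, with $u\geq1$. Then $2(E_{t+u}-E_t)$
is an integer matrix whose entries are less than $1$ in absolute value,
so $E_{t+u}=E_t$ for all $t\geq0$. The sequences $(\zeta^t)_{t\geq0}$
for distinct $\zeta$ are linearly independent. Thus (\ref{eSEQ}) forces
$\zeta^u=1$ for every root of $F$, which means that $P$ divides $u$.

For the last claim, note that $E_t$ is the difference between
$B^{2t}/2N$ and the nearest integer matrix. So $N$ and $\kappa$
determine the sequence (\ref{eSEQ}), and this sequence determines the
roots of $F$.
\end{proof}

\section{Scars}\label{sSCAR}
We now put the previous sections together. For the moduli above, the
frequencies $e_iA^j$ form an almost isotropic family when $j$ runs over
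almost half of all times. This gives a state that spends half of its
time at the origin, and we find the eigenfunction among the spectral
components of a translate of this state.

\subsection{Choice of parameters}\label{sPAR}
Fix a periodic orbit $\tau$. Its points are rational, so they lie in
$\frac1q\Z^2$ for some $q\geq1$. Let $X$ be large in terms of $A$ and
$q$, and let $\calA$ be any of the sets given by theorem \ref{tCYC}. Let
$\kappa$ be the least multiple of $2\,\ord(A,2q)$ with
\[\kappa\geq\sqrt X(\log X)^{7/2}.\]
Then (\ref{eKAPPA}) holds, and we let $N$ be the integer constructed in
section \ref{sCONS}. By lemma \ref{lMOD}, $q$ divides $N$. Since
$X/\log X\ll D\ll X^2\log X$, the same lemma gives
\begin{equation}\label{eSIZE}
X\leq\log N\ll X^{5/2}(\log X)^{9/2}.
\end{equation}
Proposition \ref{pPERIOD} now shows that
\[\log\ord(A,N)\geq\frac XC\gg
\frac{(\log N)^{2/5}}{(\log\log N)^{9/5}}.\]
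Consequently $N$ satisfies (\ref{eLONG}) once $X$ is large enough.

\subsection{Construction of eigenfunctions}
\begin{prop}\label{pEIGEN}
Let $f=g^2$, where $g$ is real, smooth and equal to $1$ on $\tau$. For
$N$ as in section \ref{sPAR}, there is a normalized eigenfunction $\psi$
of $U_N$ with
\[\langle\Op_N(f)\psi,\psi\rangle\geq\frac12-o(1)\]
as $X\to\infty$, uniformly in $\calA$.
\end{prop}
\begin{proof}
Write $U=U_N$. Put $L=\sqrt X(\log X)^{13/4}$, so that $\log H=o(L)$ and
$L=o(\kappa)$. Let $K=2\kappa\,\ord(A,2N)$, and consider the set of
times
\[J=\Big\{0\leq j<K:\ \dist(j,2\kappa\Z)\leq\frac{\kappa-L}2\Big\}.\]
It satisfies $|J|/K=\frac12-o(1)$.

We claim that the list $e_iA^j$, with $i=1,2$ and $j\in J$, is
$\eta$-isotropic modulo $2N$ for $\eta=e^{-\sqrt X}$. Indeed, the
coordinates of $e_iA^j$ are entries of $A^j$, and
\[\omega(e_iA^j,e_{i'}A^{j'})=\omega(e_iA^{j-j'},e_{i'})\]
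is, up to sign, an entry of $A^{j-j'}$. For $j,j'\in J$, both $j$ and
$j-j'$ are within $\kappa-L$ of $2\kappa\Z$. By proposition \ref{pFRAC},
these entries divided by $2N$ are within $O(H|\lambda|^{-L})$ of an
integer, and this is at most $\eta$ for large $X$.

By (\ref{eSIZE}) we have $\sqrt\eta\log(2N)=o(1)$. Proposition
\ref{pISO} and (\ref{eEGOROV}) thus give a unit vector $\varphi$ with
\begin{equation}\label{eLOCAL}
\frac1{|J|}\sum_{j\in J}\sum_{i=1}^2
\norm{T_N(e_i)U^j\varphi-U^j\varphi}^2=o(1).
\end{equation}

Pick $x_0\in\tau$. Since $q$ divides $N$, the third part of lemma
\ref{lBASIC} provides an operator $W$ for the translation by $x_0$. Put
$\varphi'=W\varphi$ and
$a_j=\langle\Op_N(f)U^j\varphi',U^j\varphi'\rangle$. Conjugating
$\Op_N(f)$ by $U^jW$ gives the quantization of
$x\mapsto f(A^jx+A^jx_0)$. Hence
\[a_j=\langle\Op_N(f_j)U^j\varphi,U^j\varphi\rangle,\qquad
f_j=f(\cdot+A^jx_0).\]
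Since $A^jx_0\in\tau$, we have $f_j(0)=1$. The second part of lemma
\ref{lBASIC}, together with (\ref{eLOCAL}) and the Cauchy--Schwarz
inequality, shows that the average of $a_j$ over $J$ is $1+o(1)$. By the
first part of the lemma, $a_j\geq-o(1)$ uniformly for the remaining $j$.
Therefore
\[\frac1K\sum_{j=0}^{K-1}a_j\geq\frac12-o(1).\]

The operator $U^{-j}\Op_N(f)U^j$ depends only on $A^j$ modulo $2N$, so
the sequence $a_j$ has period $K$, and the left hand side is its mean
value over all $j$. Write $\varphi'=\sum_\alpha c_\alpha\psi_\alpha$,
where the $\psi_\alpha$ are normalized eigenfunctions of $U$ with
distinct eigenvalues. The cross terms in $a_j$ have mean zero, so the
mean value equals
\[\sum_\alpha|c_\alpha|^2
\langle\Op_N(f)\psi_\alpha,\psi_\alpha\rangle.\]
As $\sum|c_\alpha|^2=1$, one of the $\psi_\alpha$ has the required
property.
\end{proof}

\subsection{Proof of theorem \ref{tSCAR}}
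Let $\calN$ be the set of integers satisfying (\ref{eLONG}). We have to
show that $\frac12\nu+\frac12dx\in\calQ(\calN)$.

Fix a periodic orbit $\tau$, and let $\tau_r$ be its closed
$1/r$-neighborhood. For each $r\geq1$ choose a smooth function
$0\leq g_r\leq1$, equal to $1$ on $\tau$ and supported in $\tau_r$.
Apply proposition \ref{pEIGEN} to $g_r^2$, let $X\to\infty$, and pass to
a convergent subsequence. This gives $\mu_r\in\calQ(\calN)$ with
\[\mu_r(\tau_r)\geq\int g_r^2\,d\mu_r\geq\frac12.\]
Let $\mu$ be a weak-$*$ limit point of the $\mu_r$. It lies in
$\calQ(\calN)$ because this set is closed. The sets $\tau_r$ are closed
and decreasing, so $\mu(\tau_r)\geq1/2$ for every $r$, and hence
$\mu(\tau)\geq1/2$. By corollary \ref{cHALF},
$\mu=\frac12\delta_\tau+\frac12dx$.

This proves the theorem for $\nu=\delta_\tau$. The general case follows
from proposition \ref{pSIG}, using once more that $\calQ(\calN)$ is
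closed. \qed

\begin{rem}\label{rTHETA}
The proof of proposition \ref{pEIGEN} uses an upper bound on $\kappa$
only to ensure that $\sqrt\eta\log(2N)=o(1)$. For any $0<\theta<2/5$ we
may therefore take $\kappa\asymp X^{1/\theta-2}$ instead. Since $\calA$
contains all integers in $[2,X/\log X]$, we have $D=X^{2+o(1)}$, and so
$\log N=X^{1/\theta+o(1)}$. The bound on $D$ also gives
$|\calA|\leq X^{1+o(1)}$, and so $\log P=X^{1+o(1)}$. By proposition
\ref{pPERIOD}, the same quantum limits are then obtained along integers
with $\log\ord(A,N)=(\log N)^{\theta+o(1)}$.
\end{rem}

\subsection{Proof of theorem \ref{tCOUNT}}
Take $\tau=\{0\}$ and $q=1$. Fix $f=g^2$, where $g$ is real and smooth,
$g(0)=1$ and $\int f\,dx\leq1/8$. Given a large $x$, put
\[X=\big\lfloor c(\log x)^{2/5}(\log\log x)^{-9/5}\big\rfloor.\]
If the constant $c>0$ is small enough, then (\ref{eSIZE}) shows that all
the integers $N$ of section \ref{sPAR} are at most $x$. By proposition
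\ref{pEIGEN}, each of them has a normalized eigenfunction with
$\langle\Op_N(f)\psi,\psi\rangle\geq3/8$. The parameter $\kappa$ does
not depend on $\calA$, so by proposition \ref{pPERIOD} different sets
give different integers. By theorem \ref{tCYC} their number is at least
$e^{X/C}$, and this exceeds $\exp((\log x)^{2/5}/(\log\log x)^2)$ for
large $x$. \qed

\end{document}
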